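# A sharp iteration theorem for strongly κ⁺-cc forcing

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cummings, Džamonja and Neeman proved that the strong $\kappa^+$-cc is preserved by ${<}\kappa$-support iterations of well met posets in which small directed sets have greatest lower bounds. We replace both hypotheses by a bound on a cardinal, the *width*, which is defined for every ${<}\kappa$-strategically closed strongly $\kappa^+$-cc poset. For each bound on the width we determine exactly which lengths of iteration preserve the strong $\kappa^+$-cc. The posets of width one are closed under iteration and properly include those of Cummings, Džamonja and Neeman, even up to forcing equivalence. When $\kappa$ is inaccessible, all widths below $\kappa$ can be iterated to any length.

## 1. Introduction

Throughout, $\kappa$ is uncountable and $\kappa^{<\kappa}=\kappa$. Stronger conditions are smaller, and posets have a largest element $1$. *Iteration* means ${<}\kappa$-support iteration. Hypotheses on an iterand are understood to be forced at its stage.

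A model $M\prec H_\chi$ is *good* if $\kappa\in M$, $|M|=\kappa$ and ${}^{<\kappa}M\subseteq M$. Let $\mathbb Q\in M$ be a poset. A condition $r\in\mathbb Q\cap M$ is a *residue* of $B\subseteq\mathbb Q$ for $M$ if $B\cup\{s\}$ has a lower bound for every $s\le r$ in $M$. A residue of a condition $p$ is a residue of $\{p\}$. The poset $\mathbb Q$ is *strongly $\kappa^+$-cc* if, for all large regular $\chi$ and all good $M\prec H_\chi$ containing $\mathbb Q$, every condition has a residue for $M$. This implies the $\kappa^+$-cc.

### Previous results

Cummings, Džamonja and Neeman [3] proved that an iteration is strongly $\kappa^+$-cc if every iterand

1. is strongly $\kappa^+$-cc,
2. is well met, that is, compatible pairs have greatest lower bounds, and
3. has greatest lower bounds for directed sets of size ${<}\kappa$.

In [3, §4] they sketch a weakening of (3) to three assumptions: ${<}\kappa$-strategic closure, countable closure, and a strategy producing $\omega$-sequences with greatest lower bounds. Hypothesis (2) is still used there. This is the best preservation theorem for the strong $\kappa^+$-cc that I know of. The later construction of Asperó, Cox, Karagila and Weiss [1], which iterates $\kappa$-strongly proper posets using side conditions, also requires greatest lower bounds.

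For the ordinary $\kappa^+$-cc there are preservation theorems of Shelah [5, 7] and of Cummings, Džamonja, Magidor, Morgan and Shelah [2]. They do not give the strong $\kappa^+$-cc. In the negative direction, Shelah's non-uniformization theorem [6, Appendix, §3] shows that "well met" cannot simply be omitted from [5]; see [9]. Rosłanowski [4] extracted from it an $\omega$-iteration of $\kappa$-closed $\kappa^+$-cc posets that collapses $\kappa^+$.

### New results

The first result needs no new definitions and mentions no greatest lower bounds.

**Theorem A.** *An iteration of ${<}\kappa$-strategically closed, strongly $\kappa^+$-cc posets is strongly $\kappa^+$-cc, provided that every iterand satisfies:*

$(\dagger)$ *If $\langle p_n:n<\omega\rangle$ is decreasing and $s$ is compatible with each $p_n$, then $\{s\}\cup\{p_n:n<\omega\}$ has a lower bound.*

A countably closed well met poset satisfies $(\dagger)$, as one sees by considering $\langle s\wedge p_n:n<\omega\rangle$. So Theorem A contains both versions of the theorem of [3]. Condition $(\dagger)$ also follows from the countable parallel closure of [2].

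Theorem A is a special case of the main theorem. In Section 3 we assign a cardinal $w(\mathbb Q)\ge1$, its *width*, to every ${<}\kappa$-strategically closed, strongly $\kappa^+$-cc poset. Roughly, it is the number of guesses that $M$ needs in order to find a residue of a decreasing sequence, given one message about each term. Posets as in Theorem A have width $1$.

For a cardinal $\nu\ge 1$, let
$$\ell(\nu)=\text{the least infinite cardinal }\theta<\kappa\text{ such that }\nu^\theta\ge\kappa,$$
and let $\ell(\nu)=\infty$ if there is none. Thus $\ell(\nu)=\infty$ exactly when $\nu=1$, or $\kappa$ is (strongly) inaccessible and $\nu<\kappa$.

**Theorem B.** *Let $\nu\ge1$ be a cardinal.*

1. *Every iteration of length less than $\ell(\nu)$ of posets of width at most $\nu$ is strongly $\kappa^+$-cc. Every iteration of posets of width $1$ has width $1$.*
2. *If $\ell(\nu)\neq\infty$, then some iteration of length $\ell(\nu)$ of posets of width at most $\nu$ collapses $\kappa^+$. In its iterands, every directed set of size ${<}\kappa$ has a greatest lower bound.*

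Here *directed* means that any two members have a lower bound in the set. Taking $\nu=\kappa$ shows that the theorem of [3] with hypothesis (2) deleted fails at length $\omega$, for every $\kappa$.

For inaccessible $\kappa$ we can go further. We call a poset *narrow* if fewer than $\kappa$ guesses always suffice, with no uniform bound required.

**Theorem C.** *Let $\kappa$ be inaccessible.*

1. *Every iteration of narrow posets is strongly $\kappa^+$-cc.*
2. *Some iteration of length $\omega$, alternating $\kappa$-Hechler forcing with $\kappa$-closed narrow posets, collapses $\kappa^+$.*

The theorems of [2, 5, 7] all allow $\kappa$-Hechler forcing as an iterand. By (2), none of them covers all narrow posets. So (1) goes beyond them even as a statement about the ordinary $\kappa^+$-cc.

Section 7 shows that the enlargements are strict. The usual forcing for adding a Kurepa tree has width $1$ but is not equivalent to any poset satisfying $(\dagger)$. Also, every width $\nu\le\kappa$ occurs after adding Cohen subsets of $\kappa$.

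**Sources of the methods.** Deciding names at all coordinates simultaneously comes from [3]. Our game is modelled on Shelah's game for the stationary chain condition [7, 9]. Trees of conditions at an inaccessible are also due to Shelah; see [8]. The counterexamples adapt Shelah's uniformization posets and his coding by isomorphism types [6, 9], arranged as an explicit iteration as in [4]. What is new in them is the strong chain condition and the control of width and length, which matches the positive theorem exactly.

## 2. Preliminaries

In round $i<\rho$ of the *closure game* of length $\rho$, player II plays a lower bound $q_i$ of $\{p_j:j<i\}$, with $q_0=1$. Then player I plays $p_i\le q_i$. Player II wins if she can always move. A poset is *${<}\kappa$-strategically closed* if II has a winning strategy for every $\rho<\kappa$. We take strategies to be defined, arbitrarily, on illegal positions too.

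We use the following standard facts. In a ${<}\kappa$-strategically closed poset, the intersection of fewer than $\kappa$ dense open sets is dense. So the poset adds no ${<}\kappa$-sequences of ground model sets. For an iteration $\langle\mathbb P_\alpha,\dot{\mathbb Q}_\alpha\rangle$ of such posets:

* Each $\mathbb P_\alpha$ is ${<}\kappa$-strategically closed.
* If $\chi$ is large and $M\prec H_\chi$ is good with $\mathbb P_\alpha\in M$, then $M[G_\alpha]$ is good in $V[G_\alpha]$.
* If $\beta$ is a limit, $s\in\mathbb P_\beta$, and $s{\restriction}\alpha\in G_\alpha$ for all $\alpha<\beta$, then $s\in G_\beta$.

Every good model includes $H_\kappa$. A statement holds for *almost all* good $M$ if there is a parameter $z$ such that, for all large regular $\chi$, it holds for all good $M\prec H_\chi$ with $z\in M$.

**Lemma 2.1.** *If every condition of $\mathbb Q$ has a residue for $M$, for almost all good $M$, then $\mathbb Q$ is strongly $\kappa^+$-cc.*

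*Proof.* Fix a suitable $z$ and $\chi_0$. For $Y\in[\mathbb Q]^{\le\kappa}$, let $\operatorname{cl}(Y)$ be the closure of $Y\cup\kappa\cup\{\kappa,z,\mathbb Q\}$ under Skolem functions for $H_{\chi_0}$ and under forming ${<}\kappa$-sequences. This is a good model, and it is the union of the sets $\operatorname{cl}(y)$ for $y\in[Y]^{<\kappa}$.

Put $h(y)=\operatorname{cl}(y)\cap\mathbb Q$. If $Y\in[\mathbb Q]^{\le\kappa}$ includes $h(y)$ for all $y\in[Y]^{<\kappa}$, then $Y=\operatorname{cl}(Y)\cap\mathbb Q$. So for every such $Y$ and every $p\in\mathbb Q$, there is $r\in Y$ all of whose extensions in $Y$ are compatible with $p$.

For large $\chi$, any good $M\prec H_\chi$ containing $\mathbb Q$ contains a function $h:[\mathbb Q]^{<\kappa}\to[\mathbb Q]^{\le\kappa}$ with this last property. The set $\mathbb Q\cap M$ is closed under it. ∎

The same proof shows that it is immaterial whether $H_\chi$ carries a well-ordering, as it does in [3]. The next lemma is observed in [3].

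**Lemma 2.2.** *A finite iteration of ${<}\kappa$-strategically closed, strongly $\kappa^+$-cc posets is strongly $\kappa^+$-cc.*

*Proof.* It suffices to treat two steps. Given $M$ and $(p,\dot q)$, find $p'\le p$ and a name $\dot r\in M$ for a condition such that $p'$ forces $\dot r$ to be a residue of $\dot q$ for $M[\dot G]$. Let $r$ be a residue of $p'$. If $(s,\dot s)\le(r,\dot r)$ is in $M$, then $s$ and $p'$ have a common extension, and it forces $\dot s$ and $\dot q$ to be compatible. ∎

## 3. Width

Fix an infinite regular cardinal $\varepsilon<\kappa$. The reader may take $\varepsilon=\omega$. Width is defined relative to $\varepsilon$, and Theorems B and C hold for every choice.

A *decoder* for $\mathbb Q$ consists of a nonempty set $X$ of *messages* and a function $F$ that assigns a nonempty subset of $\mathbb Q$ to each sequence $\langle x_i:0<i<\varepsilon\rangle$ of messages.

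Let $M$ be good with $\mathbb Q,F\in M$. The game $\mathcal G(\mathbb Q,M,F)$ is the closure game of length $\varepsilon$, except that in each round $i>0$ player II accompanies $q_i$ by a message $x_i\in X\cap M$. The sequence $x=\langle x_i:0<i<\varepsilon\rangle$ is the *record* of the play; note that $x\in M$. Player II wins if she can always move and
$$F(x)\cap M\ \text{ contains a residue of }\{p_i:i<\varepsilon\}\text{ for }M.$$
The decoder is *correct* if II has a winning strategy for almost all good $M$.

**Definition 3.1.** Let $\mathbb Q$ be ${<}\kappa$-strategically closed. Its *width* $w(\mathbb Q)$ is the least cardinal $\nu$ such that $\mathbb Q$ has a correct decoder all of whose values have size at most $\nu$. It is *narrow* if it has a correct decoder all of whose values have size ${<}\kappa$.

A ${<}\kappa$-strategically closed poset has a correct decoder if and only if it is strongly $\kappa^+$-cc. Indeed, if it is strongly $\kappa^+$-cc, take $F(x)=\mathbb Q$. Player II can ensure that the play has a lower bound, and that bound has a residue. Conversely, I may open with any condition, so a correct decoder gives the hypothesis of Lemma 2.1.

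Every ${<}\kappa$-strategically closed poset of size at most $\kappa$ has width $1$: player II follows a closure strategy and sends I's moves as messages, and the decoder returns a lower bound for them.

**Proposition 3.2.** *Suppose that $\mathbb Q$ is ${<}\kappa$-strategically closed and strongly $\kappa^+$-cc, and satisfies $(\dagger)$ with $\varepsilon$ in place of $\omega$. Then $w(\mathbb Q)=1$.*

*Proof.* Let $X=\mathbb Q$. Let $F(x)=\{r\}$, where $r$ is a lower bound of all the $x_i$ if there is one, and $r=1$ otherwise.

Player II takes her conditions from an auxiliary play of the closure game of length $\varepsilon+1$, in which she follows a winning strategy. When I plays $p_i$, she chooses a residue $r_i$ of $p_i$ and a condition $p_i'\le p_i,r_i$. She enters $p'_i$ as I's auxiliary move and sends $x_{i+1}=r_i$. In limit rounds she sends $1$.

Her auxiliary move in round $\varepsilon$ is a lower bound of all the messages. Hence $F(x)=\{r\}$ with $r\in M$ and $r\le r_i$ for all $i$. Any $s\le r$ in $M$ is compatible with every $p_i$. By $(\dagger)$, the set $\{s\}\cup\{p_i:i<\varepsilon\}$ has a lower bound. ∎

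## 4. The iteration theorem

**Theorem 4.1.** *Let $\mathbb P=\mathbb P_\gamma$ be an iteration of ${<}\kappa$-strategically closed posets $\dot{\mathbb Q}_\alpha$, and let $\dot F_\alpha$ name a correct decoder for $\dot{\mathbb Q}_\alpha$. Assume one of the following.*

*(a) There is a cardinal $\nu$ with $1\le\nu<\kappa$ such that all values of each $\dot F_\alpha$ are forced to have size at most $\nu$, and $\nu^{|a|}<\kappa$ for all $a\in[\gamma]^{<\kappa}$.*

*(b) $\kappa$ is inaccessible, and all values of each $\dot F_\alpha$ are forced to have size ${<}\kappa$.*

*Then $\mathbb P$ is strongly $\kappa^+$-cc. If (a) holds with $\nu=1$, then $w(\mathbb P)=1$.*

The plan is to play the games at all coordinates at once. This gives $M$ a name for a short list of candidate residues at each coordinate. Which candidate is right depends on the generic filter, and the name for the right choice need not be in $M$. So we prepare, inside $M$, a coherent family of conditions covering all possible sequences of choices.

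*Proof.* **Setup.** For each $\alpha<\gamma$ fix a set $X_\alpha$ of $\mathbb P_\alpha$-names for messages of $\dot F_\alpha$, representing all such names up to forced equality. Let $X$ be the set of functions $y$ with $\operatorname{dom}y\in[\gamma]^{<\kappa}$ and $y(\alpha)\in X_\alpha$.

Given a sequence $x=\langle x_i:0<i<\varepsilon\rangle$ from $X$, put $a=\bigcup_i\operatorname{dom}x_i$. Call $x$ *regular* if for each $\alpha\in a$ there is $i_\alpha<\varepsilon$ such that $\alpha\in\operatorname{dom}x_i$ exactly when $i>i_\alpha$. For regular $x$ and $\alpha\in a$, let $\dot R_\alpha$ name
$$\dot F_\alpha\big(\langle x_{i_\alpha+j}(\alpha):0<j<\varepsilon\rangle\big).$$
Let $\dot\nu_\alpha$ name $|\dot R_\alpha|$. Choose names $\dot r_{\alpha,k}$, for $k<\kappa$, for members of $\dot R_\alpha$ such that
$$\Vdash_\alpha\dot R_\alpha=\{\dot r_{\alpha,k}:k<\dot\nu_\alpha\}.$$
For $t\in{}^a\kappa$, let $r_t\in\mathbb P$ have value $\dot r_{\alpha,t(\alpha)}$ at each $\alpha\in a$ and be trivial elsewhere. Fix these choices once and for all, for every regular $x$.

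Let $\chi$ be large. Let $M\prec H_\chi$ be a good model containing the iteration, all these choices, and a sequence of names for parameters witnessing correctness of the $\dot F_\alpha$.

**Step 1: a strategy for II on $\mathbb P$.** For $\alpha\in M\cap\gamma$, let $\dot\sigma_\alpha$ name a winning strategy in $\mathcal G(\dot{\mathbb Q}_\alpha,M[\dot G_\alpha],\dot F_\alpha)$. For $\alpha\in\gamma\setminus M$, let it name a winning strategy in the closure game of length $\varepsilon+1$.

Suppose $0<i<\varepsilon$ and I has played $\langle p_j:j<i\rangle$. Put $A_i=\bigcup_{j<i}\operatorname{supp}p_j$. For $\alpha\in A_i$, let $i_\alpha$ be the least $j$ with $\alpha\in\operatorname{supp}p_j$. Regard $\langle p_j(\alpha):i_\alpha\le j<i\rangle$ as I's moves against $\dot\sigma_\alpha$, and let $q_i^*(\alpha)$ name the reply. Let $q_i^*$ be trivial off $A_i$. Player II will play an extension of $q_i^*$.

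By induction on $\beta\le\gamma$, we have $q_i^*{\restriction}\beta\le p_j{\restriction}\beta$ for all $j<i$. Indeed, suppose this holds at $\alpha\in A_i$. Since $p_j\le q_j^*$ for $0<j<i$, the condition $q_i^*{\restriction}\alpha$ forces I's moves at $\alpha$ to be legal. It therefore forces $q_i^*(\alpha)$ to extend them all.

For $\alpha\in A_i\cap M$, the strategy $\dot\sigma_\alpha$ also supplies a message in $M[\dot G_\alpha]$. Consider the conditions $q$ such that $q{\restriction}\alpha$ forces this message to equal a specific name in $X_\alpha\cap M$. They form a dense open set. Choose $q_i\le q_i^*$ in all these sets, and let $x_i(\alpha)$ be the corresponding names. Then $x_i\in X\cap M$ and $\operatorname{dom}x_i=A_i\cap M$. Player II plays $q_i$ and sends $x_i$.

Now fix any complete play by this strategy. Its record $x\in M$ is regular, with $a=A\cap M$, where $A=\bigcup_iA_i$. So all the objects attached to $x$ in the setup belong to $M$. Each coordinate play has length $\varepsilon$, and the choice of the $\dot\sigma_\alpha$ gives:

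$(*)$ Suppose $\alpha\in A$ and $G_\alpha$ contains every $p_i{\restriction}\alpha$. Then $\{p_i(\alpha)^{G_\alpha}:i<\varepsilon\}$ has a lower bound. If $\alpha\in a$, then some $\dot r_{\alpha,k}^{G_\alpha}$ with $k<\dot\nu_\alpha^{G_\alpha}$ is a residue of this set for $M[G_\alpha]$.

**Step 2: systems.** A *node* is a pair $(\alpha,\tau)$ with $\alpha<\gamma$ and $\tau:a\cap(\alpha+1)\to\kappa$. A *system* is a function $S$, defined on fewer than $\kappa$ nodes, such that $S(\alpha,\tau)$ is a name for a condition in $\dot{\mathbb Q}_\alpha$. For $t\in{}^a\kappa$ define $S_t\in\mathbb P$ by
$$S_t(\alpha)=\begin{cases}S(\alpha,t{\restriction}(\alpha+1))&\text{if this is defined,}\\ r_t(\alpha)&\text{otherwise.}\end{cases}$$
Note that $S_t{\restriction}\beta$ depends only on $t{\restriction}\beta$.

Put $S'\le S$ if $\operatorname{dom}S'\supseteq\operatorname{dom}S$ and $S'_t\le S_t$ for all $t$. Let $\mathbb S$ be the poset of systems below the empty system, that is, those with $S_t\le r_t$ for all $t$. Then $\mathbb S\in M$. It has two properties.

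*(i) If $S\in\mathbb S$, $t\in{}^a\kappa$ and $s\le S_t$, then there is $S'\le S$ with $S'_t=s$.*

Set $S'(\alpha,t{\restriction}(\alpha+1))=s(\alpha)$ for $\alpha\in\operatorname{supp}s\cup\operatorname{supp}S_t$, and leave $S$ otherwise unchanged. Then $S'_t=s$. If $t'$ first differs from $t$ at $\beta$, then $S'_{t'}$ agrees with $s$ below $\beta$ and with $S_{t'}$ from $\beta$ on. Since $s{\restriction}\beta\le S_t{\restriction}\beta=S_{t'}{\restriction}\beta$, we get $S'_{t'}\le S_{t'}$.

*(ii) $\mathbb S$ is ${<}\kappa$-strategically closed.*

Fix $\rho<\kappa$ and names for winning strategies of length $\rho$ in the iterands. Suppose I has played $S^j$ for $j<i$. Player II plays the following system $T$ with domain $\bigcup_{j<i}\operatorname{dom}S^j$. For a node $n$ in this set, let $j_n$ be least with $n\in\operatorname{dom}S^{j_n}$, and let $T(n)$ name the strategy's reply to $\langle S^j(n):j_n\le j<i\rangle$.

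For each $t$, the induction on $\beta$ from Step 1 gives $T_t\le S^j_t$ for all $j<i$. The rounds $j<j_n$ cause no difficulty at $n=(\alpha,t{\restriction}(\alpha+1))$, because there $S^j_t(\alpha)=r_t(\alpha)$, and $S^{j_n}_t\le r_t$. This proves (ii).

The model $M$ contains such strategies and is closed under ${<}\kappa$-sequences. Hence $\mathbb S\cap M$ is also ${<}\kappa$-strategically closed, in $V$.

**Step 3: meeting a dense set along all relevant branches.** Let $D\in V$ be a dense open subset of $\mathbb P\cap M$. We claim that there are $S\in\mathbb S\cap M$ and a nonzero cardinal $\nu<\kappa$ such that $S_t\in D$ for all $t\in{}^a\nu$, and
$$S_t{\restriction}\alpha\Vdash\dot\nu_\alpha\le\nu\qquad\text{for all }t\in{}^a\nu\text{ and }\alpha\in a.\tag{$**$}$$

Each $t\in{}^a\kappa$ belongs to $M$. So by (i), the set $\{S\in\mathbb S\cap M:S_t\in D\}$ is dense open in $\mathbb S\cap M$. Any fewer than $\kappa$ of these sets have dense intersection. This proves the claim in case (a).

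In case (b), shrink $D$ so that $s{\restriction}\alpha$ decides $\dot\nu_\alpha$ for all $s\in D$ and $\alpha\in a$. By elementarity, $D$ remains dense open. Let $\mu=(|a|+\aleph_0)^+<\kappa$. Play the closure game of length $\mu+1$ on $\mathbb S\cap M$, with II following a winning strategy.

In round $\xi<\mu$, player I chooses a nonzero cardinal $\nu_\xi<\kappa$ that bounds

* all $\nu_\zeta$ with $\zeta<\xi$, and
* all values decided for the $\dot\nu_\alpha$ by the conditions $S^\zeta_t$ with $\zeta<\xi$ and $t\in{}^a\nu_\zeta$.

He then plays a system $S^\xi$ with $S^\xi_t\in D$ for all $t\in{}^a\nu_\xi$. Both choices are possible because $\kappa$ is inaccessible.

Let $S$ be II's move in round $\mu$, and let $\nu=\sup_\xi\nu_\xi$. Since $\mu$ is regular and $|a|<\mu$, every $t\in{}^a\nu$ lies in some ${}^a\nu_\xi$. So $S$ and $\nu$ are as claimed.

**Step 4: letting the generic choose the branch.** Suppose $S\in\mathbb S\cap M$ and $\nu$ satisfy $(**)$. We construct a lower bound $q$ of $\{p_i:i<\varepsilon\}$ such that
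$$q\Vdash\exists t\in{}^a\nu\ \ (S_t\in\dot G).$$

For $\tau:a\cap\beta\to\nu$, write $S_\tau{\restriction}\beta$ for the common value of $S_t{\restriction}\beta$ over all $t\in{}^a\nu$ extending $\tau$. We define $q(\alpha)$, and for $\alpha\in a$ a $\mathbb P_\alpha$-name $\dot k_\alpha$ for an element of $\nu$, by recursion on $\alpha$. We maintain:

* $q{\restriction}\beta\le p_i{\restriction}\beta$ for all $i$;
* $q{\restriction}\beta$ forces $S_\tau{\restriction}\beta\in\dot G_\beta$, where $\tau=\langle\dot k_\alpha:\alpha\in a\cap\beta\rangle$.

The second statement makes sense because $\mathbb P_\beta$ adds no ${<}\kappa$-sequences, so $\tau$ is forced to lie in $V$.

Given $q{\restriction}\alpha$, work in $V[G_\alpha]$ with $q{\restriction}\alpha\in G_\alpha$. If $\alpha\in a$, let $k_\alpha$ be the least $k$ given by $(*)$. Then $k_\alpha<\nu$, by $(**)$ and the induction hypothesis.

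Whether or not $\alpha\in a$, take $t\in{}^a\nu$ extending $\langle k_\beta:\beta\in a\cap(\alpha+1)\rangle$, and put $s=S_t(\alpha)^{G_\alpha}$. This does not depend on the choice of $t$. Also $S_t\in M$ and $S_t{\restriction}\alpha\in G_\alpha$. The condition $s$ and all the $p_i(\alpha)^{G_\alpha}$ have a common lower bound:

* If $\alpha\in a$, then $s\in M[G_\alpha]$ and $s\le\dot r_{\alpha,k_\alpha}^{G_\alpha}$, which is a residue of those conditions.
* If $\alpha\in A\setminus a$, then $\alpha\notin M$. Since $\operatorname{supp}S_t\subseteq M$, we have $s=1$, and $(*)$ applies.
* If $\alpha\notin A$, then all the $p_i(\alpha)$ are trivial.

Let $q(\alpha)$ name such a bound. We take it to be trivial unless $\alpha\in A$ or $\alpha$ is the first coordinate of a node in $\operatorname{dom}S$. So $q$ has support of size ${<}\kappa$. Both induction hypotheses now hold at $\alpha+1$, and they pass through limits by the facts in Section 2.

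**Conclusion.** Let $p\in\mathbb P$, and use a play with $p_0=p$. If $p$ had no residue, then $D=\{s\in\mathbb P\cap M:s\perp p\}$ would be dense open in $\mathbb P\cap M$. Steps 3 and 4 would give $q\le p$ forcing that $\dot G$ meets $D$, which is absurd. By Lemma 2.1, $\mathbb P$ is strongly $\kappa^+$-cc.

Finally, suppose (a) holds with $\nu=1$, and let $\bar0$ be the only element of ${}^a1$. For any $s\le r_{\bar0}$ in $M$, property (i) gives $S\in\mathbb S\cap M$ with $S_{\bar0}=s$. By Step 4, some lower bound of the play forces $s\in\dot G$, and so is compatible with $s$. Thus $r_{\bar0}$ is a residue of the play.

Define $F(x)=\{r_{\bar0}\}$ for regular $x$, and $F(x)=\{1\}$ otherwise. This definition does not depend on $M$, and the strategy of Step 1 shows that $F$ is correct. ∎

**Proofs of Theorems A, B(1) and C(1).** If $\omega\le\gamma<\ell(\nu)$, or if $\nu=1$, then case (a) applies. Finite $\gamma$ is covered by Lemma 2.2. This proves B(1). Theorem C(1) is case (b). Theorem A follows from B(1) and Proposition 3.2, which also show that $\omega$ may be replaced in $(\dagger)$ by any fixed infinite regular $\varepsilon<\kappa$. ∎

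## 5. Uniformization posets and their width

For each $\beta$ with $0<\beta<\kappa^+$, fix an increasing, continuous, cofinal map $\eta_\beta:\operatorname{cf}\beta\to\beta$. Successor ordinals have cofinality $1$. Let $E=\{\delta<\kappa^+:\operatorname{cf}\delta=\kappa\}$, and let $c:E\times\kappa\to\kappa$.

A *precondition* is a pair $p=(f,\langle C_\delta:\delta\in u\rangle)$ such that

* $f$ is a partial function from $\kappa^+$ to $\kappa$ of size ${<}\kappa$, and $u\in[E]^{<\kappa}$;
* each $C_\delta$ is a nonempty closed bounded subset of $\kappa$;
* $f(\eta_\delta(i))$ is defined and equals $c(\delta,i)$ whenever $\delta\in u$ and $i\in C_\delta$.

A precondition is extended by enlarging $f$ and $u$ and end-extending the sets $C_\delta$. Its *tails* are the sets $L_\delta=\{\eta_\delta(i):\max C_\delta<i<\kappa\}$ for $\delta\in u$.

Let $\mathbb U(c)$ consist of the preconditions whose tails are pairwise disjoint and disjoint from $\operatorname{dom}f$. This is a variant of the poset in [9, §1].

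**Lemma 5.1.** *Let $p$ be a precondition and $\delta^*\in E$. For all sufficiently large $h<\kappa$, there is an extension of $p$ in $\mathbb U(c)$ with $u=u^p\cup\{\delta^*\}$ and $\max C_\delta=h$ for all $\delta\in u$.*

*Proof.* If $\delta<\delta'$ are in $E$, then $\eta_{\delta'}$ is eventually above $\delta$. So for large $h$ the sets $\{\eta_\delta(i):i\ge h\}$, for $\delta\in u$, are pairwise disjoint and disjoint from $\operatorname{dom}f^p$. Take such an $h$ above every $\max C^p_\delta$. Add $h$ to each $C_\delta$, and set $f(\eta_\delta(h))=c(\delta,h)$. ∎

Consequently $\mathbb U(c)$ adds a function $f$ and clubs $C_\delta\subseteq\kappa$, for $\delta\in E$, such that $f(\eta_\delta(i))=c(\delta,i)$ for all $i\in C_\delta$.

**Lemma 5.2.** *Every directed $D\subseteq\mathbb U(c)$ of size ${<}\kappa$ has a greatest lower bound.*

*Proof.* Take the unions of the $f^p$, of the $u^p$, and of the $C^p_\delta$, over $p\in D$. Whenever $\bigcup_pC^p_\delta$ has no maximum, add its supremum $h_\delta$ and set $f(\eta_\delta(h_\delta))=c(\delta,h_\delta)$.

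The new point $\eta_\delta(h_\delta)$, if there is one, and the new tail at $\delta$ lie within $L^p_\delta$ for every $p\in D$ with $\delta\in u^p$. By directedness they avoid $\bigcup_p\operatorname{dom}f^p$, and they avoid the new points and tails at all other $\delta'$. So the result is a condition, and it is a lower bound of $D$.

Any lower bound of $D$ must have $h_\delta$ in its closed set at $\delta$. It therefore extends this condition. ∎

**Lemma 5.3.** *Let $\Gamma_h=\{c(\delta,h):\delta\in E\}$. If $|\Gamma_h|\le\nu$ for all $h<\kappa$, then $w(\mathbb U(c))\le\nu$. If $|\Gamma_h|<\kappa$ for all $h<\kappa$, then $\mathbb U(c)$ is narrow.*

*Proof.* Let $M$ be a good model containing $c$, the sequence of maps $\eta_\beta$, and the decoder described below, whose definition does not depend on $M$. Then $\delta^*=M\cap\kappa^+$ belongs to $E$. For a condition $p$, put
$$p{\restriction}M=\big(f^p{\restriction}\delta^*,\ \langle C^p_\delta:\delta\in u^p\cap\delta^*\rangle\big)\in\mathbb U(c)\cap M.$$
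If $s\le p{\restriction}M$ is in $M$, then the componentwise union of $s$ and $p$ is a precondition extending both. By Lemma 5.1, $p{\restriction}M$ is a residue of $p$.

In limit rounds, II plays greatest lower bounds and sends a dummy message. In round $i+1$ she applies Lemma 5.1 to $p_i$ and $\delta^*$. She uses an $h_i$ above every $\max C^{p_i}_\delta$, so large that $\eta_\delta(h_i)\ge\delta^*$ for all $\delta\in u^{p_i}$ above $\delta^*$. She sends the message
$$\big(p_i{\restriction}M,\ h_i,\ \eta_{\delta^*}(h_i)\big)\in M.$$

The decoder computes the greatest lower bound $r$ of the first components, the supremum $h$ of the second, and the supremum $\beta$ of the third. It returns the set of conditions obtained from $r$ by adding to $f^r$ one pair $(\beta,k)$ with $k\in\Gamma_h$. If this recipe is undefined or gives the empty set, it returns $\{1\}$. The values have the required sizes.

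Let $q$ be the greatest lower bound of a play by this strategy. Consider the new points added in the proof of Lemma 5.2.

* For $\delta<\delta^*$, they are the same for $q$ as for $r$.
* For $\delta>\delta^*$, they are at least $\delta^*$.
* For $\delta=\delta^*$, the new point is $\eta_{\delta^*}(h)=\beta$, with value $c(\delta^*,h)\in\Gamma_h$.

So $q{\restriction}M$ is among the conditions returned, and it is a residue of the play. ∎

## 6. Collapsing $\kappa^+$

We isolate the coding argument, which adapts Shelah's [6, Appendix, §3].

Let $\lambda=(\kappa^+)^V$, and keep $E$ and the maps $\eta_\beta$ from $V$. Work in a generic extension with no new ${<}\kappa$-sequences of ordinals. Thus $H_\kappa$ is unchanged and has size $\kappa$.

Suppose $\xi<\kappa$, and clubs $C^\alpha_\delta\subseteq\kappa$ are given for $\alpha<\xi$ and $\delta\in E$. Let $\mathfrak A_\xi$ be the structure $(\lambda,<)$ with constants $0,\kappa$ and the functions
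$$\beta\mapsto\operatorname{cf}\beta,\qquad(\beta,j)\mapsto\eta_\beta(j),\qquad(\delta,j)\mapsto\min\big(C^\alpha_\delta\setminus(j+1)\big)\quad(\alpha<\xi).$$
Undefined values are set to $0$.

For $\beta<\lambda$ and $i<\kappa$, let $N_\xi(\beta,i)$ be the least substructure that includes $i\cup\{\beta\}$ and whose intersection with $\kappa$ is an ordinal. It has size ${<}\kappa$. Let $\operatorname{tp}_\xi(\beta,i)\in H_\kappa$ be the isomorphism type of $(N_\xi(\beta,i),\beta)$, represented by its copy on an ordinal. Put
$$d_\xi(\delta,i)=\operatorname{tp}_\xi(\delta,i+1).$$
These definitions are absolute between the extensions we consider, and they use only the clubs $C^\alpha_\delta$ with $\alpha<\xi$.

**Lemma 6.1.** *Let $\theta<\kappa$ be an infinite cardinal, and let clubs $C^\alpha_\delta$ be given for $\alpha<\theta$ and $\delta\in E$. Suppose that for all $\delta,\delta'\in E$,*
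$$i\in\bigcap_{\alpha<\theta}\big(C^\alpha_\delta\cap C^\alpha_{\delta'}\big)\ \text{ and }\ \eta_\delta(i)=\eta_{\delta'}(i)\quad\Longrightarrow\quad\forall\xi<\theta\ \ d_\xi(\delta,i)=d_\xi(\delta',i).$$
*Then $\beta\mapsto\operatorname{tp}_\theta(\beta,0)$ is injective on $\lambda$. In particular, $|\lambda|=\kappa$.*

*Proof.* An isomorphism $\pi$ witnessing $\operatorname{tp}_\xi(\beta,i)=\operatorname{tp}_\xi(\beta',i)$ is unique, because it preserves a well-order. It fixes every ordinal ${\le}\kappa$ in its domain. Hence it maps $N_\zeta(\rho,j)$ onto $N_\zeta(\pi(\rho),j)$ whenever $\zeta\le\xi$, $j\le i$ and $\rho\in\operatorname{dom}\pi$.

The sets $N_\xi(\beta,i)$ increase continuously in $\xi$ and in $i$. By uniqueness the isomorphisms cohere, so equality of types passes to limits in either variable.

Suppose the lemma fails. Let $\delta$ be least such that $\operatorname{tp}_\theta(\delta,0)=\operatorname{tp}_\theta(\delta',0)$ for some $\delta'\ne\delta$, and fix such a $\delta'$. Then $\delta,\delta'>\kappa$ and $\operatorname{cf}\delta=\operatorname{cf}\delta'$.

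Suppose $\pi$ witnesses $\operatorname{tp}_\theta(\delta,i)=\operatorname{tp}_\theta(\delta',i)$. Every $\rho$ in its domain satisfies $\operatorname{tp}_\theta(\rho,0)=\operatorname{tp}_\theta(\pi(\rho),0)$. By minimality, $\pi$ fixes every such $\rho<\delta$. Therefore
$$\eta_\delta(j)=\eta_{\delta'}(j)\qquad\text{for all }j\in N_\theta(\delta,i)\cap\operatorname{cf}\delta.\tag{1}$$
If $\operatorname{cf}\delta<\kappa$, then $\operatorname{cf}\delta\subseteq N_\theta(\delta,0)$, and (1) gives $\delta=\delta'$. So $\delta,\delta'\in E$.

We show by induction on $i<\kappa$ that $\operatorname{tp}_\theta(\delta,i)=\operatorname{tp}_\theta(\delta',i)$. Only the step from $i$ to $i+1$ needs proof. The structures $N_\theta(\delta,i)$ and $N_\theta(\delta',i)$ have the same intersection with $\kappa$. If it exceeds $i$, then neither structure changes when $i$ is replaced by $i+1$.

Otherwise the intersection equals $i$. By closure under the functions of $\mathfrak A_\theta$, the ordinal $i$ is a limit point, and so a member, of every $C^\alpha_\delta$ and every $C^\alpha_{\delta'}$. By (1) and continuity, $\eta_\delta(i)=\eta_{\delta'}(i)$. The hypothesis now gives $\operatorname{tp}_\xi(\delta,i+1)=\operatorname{tp}_\xi(\delta',i+1)$ for all $\xi<\theta$, and hence for $\xi=\theta$. This completes the induction.

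Thus (1) holds for all $i<\kappa$. So $\eta_\delta=\eta_{\delta'}$ and $\delta=\delta'$, a contradiction. ∎

**Proof of Theorem B(2).** Since $\ell(\nu)=\omega$ for all $\nu\ge\kappa$, we may assume $\nu\le\kappa$. Let $\theta=\ell(\nu)$. Fix an injection $b:H_\kappa\to{}^\theta\nu$. Using Gödel pairing, fix a bijection $\alpha\mapsto(\xi(\alpha),\zeta(\alpha))$ from $\theta$ onto $\theta\times\theta$ with $\xi(\alpha)\le\alpha$.

At stage $\alpha<\theta$, force with $\mathbb U(c_\alpha)$, where
$$c_\alpha(\delta,i)=b\big(d_{\xi(\alpha)}(\delta,i)\big)(\zeta(\alpha)).$$
Let $f_\alpha$ and $C^\alpha_\delta$ be the function and clubs added at this stage. The colouring $c_\alpha$ uses only clubs added at earlier stages, so the definition is legitimate.

Inductively, Theorem B(1) shows that $\mathbb P_\alpha$ preserves $\kappa^+$ for each $\alpha<\theta$. So Section 5 applies in $V[G_\alpha]$. Each iterand therefore has width at most $\nu$ and has the required greatest lower bounds.

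The limit $\mathbb P_\theta$ adds no ${<}\kappa$-sequences of ordinals. In its extension, let $\delta,\delta',i$ satisfy the premise of the implication in Lemma 6.1. For every $\alpha<\theta$,
$$c_\alpha(\delta,i)=f_\alpha(\eta_\delta(i))=f_\alpha(\eta_{\delta'}(i))=c_\alpha(\delta',i).$$
Since $b$ is injective, $d_\xi(\delta,i)=d_\xi(\delta',i)$ for all $\xi<\theta$. By Lemma 6.1, $\kappa^+$ is collapsed. ∎

**Proof of Theorem C(2).** Recall that $\kappa$-Hechler forcing is $\kappa$-closed, $\kappa$-centred and well met. It adds a function in ${}^\kappa\kappa$ that eventually dominates every function in ${}^\kappa\kappa$ from the model over which it is taken.

Fix an injection $b:H_\kappa\to\kappa$. Before stage $2n$ we will have defined the clubs $C^m_\delta$ for $m<n$, and hence $d_n$. At stage $2n$, add a $\kappa$-Hechler function $g_n$. At stage $2n+1$, force with $\mathbb U(c_n)$, where
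$$c_n(\delta,i)=\min\{b(d_n(\delta,i)),\,g_n(i)\}.$$
The finite stages are $\kappa$-closed and $\kappa^+$-cc. So Lemma 5.3 applies, and this iterand is narrow.

Let $C^n_\delta$ be a final segment of the generic club at $\delta$ on which $c_n(\delta,i)=b(d_n(\delta,i))$. As in the previous proof, the hypothesis of Lemma 6.1 holds in the final extension, with $\theta=\omega$. ∎

## 7. The enlargements are strict

### Width one goes beyond $(\dagger)$

Let $\mathbb K$ be the following version of Stewart's forcing for adding a $\kappa$-tree with $\kappa^+$ branches. A nontrivial condition is a pair $(T,f)$ such that, for some height $h<\kappa$:

* $T\subseteq{}^{\le h}2$ is a nonempty tree of size ${<}\kappa$, closed under initial segments;
* every node of length ${<}h$ has both immediate successors in $T$, and has an extension of length $h$ in $T$;
* $f$ maps a subset of $\kappa^+$ of size ${<}\kappa$ onto the top level $T\cap{}^h2$.

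Put $(T',f')\le(T,f)$ if $T'$ end-extends $T$ and $f'(\xi)\supseteq f(\xi)$ for all $\xi\in\operatorname{dom}f$.

A decreasing sequence $\langle(T_i,f_i)\rangle$ of length ${<}\kappa$ has a *canonical lower bound* $(T,f)$, given by $f(\xi)=\bigcup_if_i(\xi)$ and $T=\bigcup_iT_i\cup\operatorname{ran}f$.

**Proposition 7.1.** *The poset $\mathbb K$ has width $1$. No poset satisfying $(\dagger)$ has the same Boolean completion as $\mathbb K$.*

*Proof.* We use the following observation about a good model $M$.

$(\ddagger)$ Suppose $(T,f)\in\mathbb K$ and $(T',g)\in\mathbb K\cap M$. Suppose $T'$ end-extends $T$, and $g(\xi)\supseteq f(\xi)$ for all $\xi\in M\cap\operatorname{dom}f$. Then the two conditions are compatible.

To see this, extend $g$ by sending each $\xi\in\operatorname{dom}f\setminus M$ to a top node of $T'$ above $f(\xi)$.

For the width, II plays arbitrary lower bounds. As indices $\xi\notin M$ appear in the play, she gives them distinct labels from $\{0\}\times\kappa$. Her message $x_{i+1}$ is $p_i$ with these indices replaced by their labels; it belongs to $M$. From the record the decoder computes $T$ and $f{\restriction}M$, where $(T,f)$ is the canonical lower bound of the play. It returns one condition $(T,g)$ with $g\supseteq f{\restriction}M$. This condition lies in $M$, and it is a residue by $(\ddagger)$.

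Now suppose that $\mathbb Q$ satisfies $(\dagger)$, and that $\mathbb Q$ and $\mathbb K$ embed densely in the same complete Boolean algebra. Write $\preceq$ for comparison in that algebra. Fix a good $M$ containing the embeddings, and fix $\delta\in\kappa^+\setminus M$.

Densely many $(T,f)$ have $\delta\in\operatorname{dom}f$ and $f(\xi)\ne f(\delta)$ for all other $\xi\in\operatorname{dom}f$. Choose decreasing sequences $\langle q_n\rangle$ in $\mathbb Q$ and $\langle p_n\rangle$ in this dense set, with $q_{n+1}\preceq p_n\preceq q_n$ and with the heights of the $p_n$ strictly increasing. Let $(T,f)$ be the canonical lower bound of the $p_n$, and put $T^-=T\setminus\{f(\delta)\}$.

Every node of $T$ below the top lies below at least two top nodes. So there is a condition $s=(T^-,g)\in M$ with $g\supseteq f{\restriction}M$. In $M$, choose $v\in\mathbb Q$ with $v\preceq s$, and then $s'\le s$ in $\mathbb K$ with $s'\preceq v$.

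By $(\ddagger)$, $s'$ is compatible with every $p_n$. Hence $v$ is compatible with every $q_n$. By $(\dagger)$, some nonzero element of the algebra forces $s$ and all the $p_n$ into the generic filter. It then forces the generic branch with index $\delta$ to pass through $f(\delta)$, although $s$ excludes this node from the generic tree. This is a contradiction. ∎

### Larger widths occur

**Proposition 7.2.** *Let $2\le\nu\le\kappa$. Let $c:E\times\kappa\to\nu$ be generic for the poset $\mathbb C$ of partial functions of size ${<}\kappa$. In $V[c]$, $w(\mathbb U(c))=\nu$.*

*Proof.* The poset $\mathbb C$ is $\kappa$-closed and $\kappa^+$-cc, so Lemma 5.3 gives $w(\mathbb U(c))\le\nu$. Note also that all conditions of $\mathbb U(c)$ lie in $V$.

Suppose $e_0\in\mathbb C$ forces that $\dot F$ is a correct decoder with all values of size ${<}\nu$. Take a good $M$ containing all relevant objects, and let $\delta=M\cap\kappa^+$. Fix a name for a winning strategy for II for the model $M[\dot G]$.

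Build a continuous decreasing sequence $\langle e_i:i<\varepsilon\rangle$ in $\mathbb C$ that decides a play against this strategy. The condition $e_{i+1}$ forces that the message in round $i$, if $i>0$, equals a specific name $\dot x_i\in M$ for a message. It also forces that a specific $p_i\in V$ is a legal move for I. By Lemma 5.1 we can arrange that $\delta\in u^{p_i}$, and that $h_i=\max C^{p_i}_\delta$ exceeds all earlier $h_j$ and all $j$ with $(\delta,j)\in\operatorname{dom}e_i$.

Put $e=\bigcup_ie_i$, $h=\sup_ih_i$ and $\beta=\eta_\delta(h)$. Then $(\delta,h)\notin\operatorname{dom}e$. The ordinal $\beta$, the condition $e\cap M$, and the resulting name $\dot x$ for the record all belong to $M$.

Every member of $\dot F(\dot x)$ has an extension $s$ with $\beta\in\operatorname{dom}f^s$, and there are fewer than $\nu$ members. So there are $e'\le e\cap M$ in $M$ and $k<\nu$ such that $e'$ forces:

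> every member of $\dot F(\dot x)$ has an extension $s$ with $f^s(\beta)$ defined and different from $k$.

By elementarity, these extensions can be found in $M[\dot G]$.

Now $e\cup e'\cup\{((\delta,h),k)\}$ is a condition of $\mathbb C$. It forces every lower bound of the play to have $h\in C_\delta$, and hence $f(\beta)=k$. So it forces that no member of $\dot F(\dot x)$ is a residue of the play. This contradicts the choice of strategy. ∎
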